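\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}^d}
\newcommand{\pP}{\mathbb{P}}
\newcommand{\pE}{\mathbb{E}}
\newcommand{\Prw}{\operatorname{P}}
\newcommand{\Erw}{\operatorname{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\dist}{\operatorname{d}}
\newcommand{\dt}{\,\mathrm{d}}
\newcommand{\ph}{\hat{\pi}}
\newcommand{\Azero}{\mathbf{A0}}
\newcommand{\Aone}{\mathbf{A1}}
\newcommand{\cond}{\mathbf{Cond}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newenvironment{pf}[1][Proof]{\par\noindent\textbf{#1:} }%
  {\hspace*{\fill}$\Box$\par\vskip2ex}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

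\title{Exit Laws of Isotropic Random Walks\\ in Random Environment: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bolthausen and Zeitouni, in the form
established by Baur, on exit laws from large balls for random walks in a
weakly disordered isotropic i.i.d.\ environment on $\Z$, $d\geq 3$. Both the
total variation estimate and the smoothed estimate are obtained, and the
exceptional probability is improved from $\exp(-(\log L)^2)$ to a stretched
exponential. The induction hypothesis is the total variation estimate alone.
It yields a H\"older bound and a hitting bound, which the Efron--Stein
inequality turns into decay of the disorder. No perturbation expansion is
needed.
\end{abstract}
\tableofcontents

\section{Introduction}
\subsection{The model}
\subsubsection{General description}
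Let $e_1,\ldots,e_d$ be the standard basis of $\Z$, and let $\mu$ be a law on
the set of probability vectors indexed by $\{\pm e_1,\ldots,\pm e_d\}$. An
\emph{environment} is a family $\omega=(\omega_x)_{x\in\Z}$ of such vectors.
Under $\pP$, with expectation $\pE$, the $\omega_x$ are independent with law
$\mu$. The \emph{random walk in random environment} (RWRE) is the Markov chain
$(X_n)_{n\geq0}$ that steps from $y$ to $y+e$ with probability $\omega_y(e)$.
Its law when started at $x$ is $\Prw_{x,\omega}$.

\subsubsection{Additional requirements}
Throughout, $d\geq3$. The two hypotheses on $\mu$ are those of~\cite{BA}.
\begin{itemize}
\item $\Azero(\e)$, where $0<\e<1/(2d)$: almost surely,
  $|\omega_0(e)-1/(2d)|\leq\e$ for all $2d$ unit vectors $e$.
\item $\Aone$ (isotropy): for each orthogonal map $O$ with $O\Z=\Z$, the
  vector $(\omega_0(Oe))_{|e|=1}$ has law $\mu$.
\end{itemize}

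\subsection{Informal description of the results}
We compare the laws with which the RWRE and simple random walk leave the ball
of radius $L$, for starting points $|x|\leq L/5$. For small $\e$, and outside
a very unlikely set of environments, the following holds
(Theorem~\ref{thm}).
\begin{enumerate}
\item The two laws are close in total variation, uniformly in $L$.
\item After smoothing on a large scale $m$, which need not grow with $L$, they
  are as close as we wish, with no further reduction of $\e$.
\end{enumerate}
This is the main theorem of Baur~\cite{BA}. Transience comes out as a
by-product. The further results of~\cite{BA}, on boundary segments and on
sojourn times, are not treated here.

\subsection{Discussion of this work}
The proofs known to us are those of Bolthausen and Zeitouni~\cite{BZ},
Baur~\cite{BA}, and Baur and Bolthausen~\cite{BB}, which follow a common
plan. A smoothed and a non-smoothed estimate are propagated together, with
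four levels of badness. The contraction of the disorder is extracted from a
resolvent expansion. This calls for bounds on coarse grained Green's functions
up to the boundary, for modified environments, and for a fine comparison of
simple random walk with Brownian motion.

We use none of these. The proof rests on two observations.
\begin{itemize}
\item The influence of one site $y$ on an exit law is bounded by the
  probability of visiting $y$ times the oscillation of a harmonic function
  near $y$. Statement (i) on scales up to $2\ell$ controls both factors, and
  exit laws on scale $\ell$ have variance $O(\ell^{-1/2})$ as a result. Bad
  regions on lower scales enter only through the moments of one random radius.
\item This variance bound is already enough. On a slightly larger scale, the
  places with an atypical drift or covariance are so few that the walk misses
  them. Elsewhere the errors can simply be added up. Independence then
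  restores a very small exceptional probability.
\end{itemize}
From the literature we need only the Efron--Stein inequality and three
textbook facts on simple random walk. They are stated in
Section~\ref{classical}.

Several ideas are borrowed. From~\cite{BZ,BA} we take the propagation of a
total variation bound, coarse graining by balls of random radius, the use of
isotropy in a Taylor expansion of harmonic functions, the refinement of scales
near the boundary, and the principle that small bad regions are rarely hit
when $d\geq3$. Variance bounds through single-site influences entered
homogenization with Naddaf and Spencer~\cite{NS} and Gloria and
Otto~\cite{GO}. Regularity from harmonic approximation is due to Avellaneda
and Lin~\cite{AVL}, and its version above a random radius to Armstrong and
Smart~\cite{AS}. Closest to our Section~\ref{variance} is the combination of
these tools by Armstrong and Lin~\cite{AL} for nondivergence form equations
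without drift; see also~\cite{GT} and the oscillation inequality
of~\cite{BCDG} for balanced walks. In these works regularity is established
first, by methods that use the absence of drift. Here it comes from the
induction hypothesis. Finally, the counting of well separated bad regions is a
standard device of multiscale analysis, see e.g.~\cite{DK}. As far as we know,
the way in which these ingredients close the induction is new.

\subsection{A brief history}
Condition $\Aone$ goes back to Bricmont and Kupiainen~\cite{BK}, who proved
diffusive behavior for small $\e$ and $d\geq3$ by a renormalization group
method. Sznitman and Zeitouni~\cite{SZ} obtained an invariance principle for
the corresponding diffusions, whose exit laws were then studied by
Fehrman~\cite{FE}. On the lattice, the analysis of exit laws began
with~\cite{BZ}. That paper was corrected and extended in~\cite{BA}, and
in~\cite{BB} isotropy was relaxed to invariance under coordinate reflections.

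\section{Basic notation and main results}
\subsection{Basic notation}
\subsubsection{Sets and functions}
We write $|\cdot|$ for the Euclidean norm, $\dist$ for the Euclidean distance,
$V_L(x)=\{y\in\Z:|y-x|\leq L\}$ and $V_L=V_L(0)$. The boundary $\partial U$ of
$U\subset\Z$ consists of the points outside $U$ with a neighbor in $U$. Put
\[
\nabla_if(x)=f(x+e_i)-f(x),\qquad
\Delta f(x)=\frac1{2d}\sum_{|e|=1}f(x+e)-f(x).
\]
A function $f$ is \emph{harmonic} at $x$ if $\Delta f(x)=0$, and
\emph{$\omega$-harmonic} at $x$ if $\sum_e\omega_x(e)f(x+e)=f(x)$. A
\emph{test function} is any map $f:\Z\to[-1,1]$. For a signed measure $\nu$,
the norm $\|\nu\|_1=\sum_z|\nu(z)|$ is the supremum of $\sum_z\nu(z)f(z)$ over
test functions. Kernels act on functions by $Ff(x)=\sum_zF(x,z)f(z)$.

\subsubsection{Exit distributions}
Let $\tau_U=\inf\{n\geq0:X_n\notin U\}$ and $T_y=\inf\{n\geq0:X_n=y\}$. We
always assume $\Azero(\e)$ for some $\e<1/(2d)$, so that finite sets are left
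almost surely. For finite $U$ and $x\in\Z$, set
\[
\Pi_U(x,z)=\Prw_{x,\omega}(X_{\tau_U}=z),\qquad
\pi_U(x,z)=\Prw_x(X_{\tau_U}=z),
\]
where $\Prw_x$, with expectation $\Erw_x$, is the law of simple random walk.
We abbreviate $\Pi_L=\Pi_{V_L}$ and $\pi_L=\pi_{V_L}$. As in~\cite{BA}, fix a
smooth probability density $\varphi$ with compact support in $(1,2)$, and
define the smoothing kernel
\[
\ph_m(x,\cdot)=\frac1m\int_0^\infty\varphi(s/m)\,\pi_{V_s(x)}(x,\cdot)\dt s.
\]
The quantities to be estimated are
\[
D_L^\ast=\max_{x\in V_{L/5}}\|(\Pi_L-\pi_L)(x,\cdot)\|_1,\qquad
D_{L,m}^\ast=\max_{x\in V_{L/5}}\|(\Pi_L-\pi_L)\ph_m(x,\cdot)\|_1.
\]

\subsubsection{Constants}
The letters $c,C$ denote positive constants that may change from place to
place. Unless we say otherwise, these constants, those in the $O$-notation and
the meaning of ``large'' depend on $d$ alone. In particular they do not depend
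on $\mu$ or $\e$. We fix
\[
\gamma=\frac1{400d}.
\]
No exponent in this paper is optimized.

\subsection{Main results on exit laws}
We say that $\cond(\delta,L_1)$ holds if
\[
\pP(D_L^\ast>\delta)\leq\exp\left(-(\log L)^2\right)
\quad\text{for all }1\leq L\leq L_1.
\]
Our technical statement reduces the comparison of exit laws from $V_L$ to the
same comparison for sets of bounded size.

\begin{proposition}\label{main-prop}
Assume $\Aone$. There are $\delta_0,r_0,C_1>0$, depending only on $d$, with
the following property. Let $r\geq r_0$ and $L\geq r^2$, and assume
$\cond(\delta_0,L/2)$. Then with probability at least $1-\exp(-L^\gamma)$,
every test function $f$ satisfies
\begin{equation}\label{eq:main}
\max_{x\in V_{L/5}}|(\Pi_L-\pi_L)f(x)|\leq C_1r^{-\gamma}
+\sup_{x,U}|(\Pi_U-\pi_U)f(x)|,
\end{equation}
where the supremum is over all $x\in\Z$ and all $U$ with
$x\in U\subset V_{r^2}(x)$.
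\end{proposition}

The supremum is small if $\e$ is small, and also if $f$ varies slowly. These
two cases give the two parts of the theorem.

\begin{theorem}[$d\geq3$]\label{thm}
Assume $\Aone$.
\begin{enumerate}
\item For each $\delta\in(0,\delta_0]$ there is $\e_0(\delta)>0$ such that
  $\Azero(\e)$ with $\e\leq\e_0(\delta)$ implies
  \[
  \pP(D_L^\ast>\delta)\leq\exp\left(-(\log L)^2\right)
  \quad\text{for all }L\geq1.
  \]
\item Suppose that $\Azero(\e)$ holds with $\e\leq\e_0(\delta_0)$. Then for
  each $\eta>0$ there are $L_\eta$ and $m_\eta$ such that
  \[
  \pP(D_{L,m}^\ast>\eta)\leq\exp\left(-(\log L)^2\right)
  \quad\text{for all }L\geq L_\eta,\ m\geq m_\eta.
  \]
\end{enumerate}
In both parts, the probability is also at most $\exp(-L^\gamma)$.
\end{theorem}

\begin{corollary}[Transience]\label{transience}
Under $\Aone$ and $\Azero(\e)$ with $\e\leq\e_0(\delta_0)$, the RWRE is
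transient in almost every environment.
\end{corollary}

\subsection{A short reading guide}
Section~\ref{estimates} contains elementary tools. The induction step has
three parts. In Section~\ref{variance}, the hypothesis $\cond$ gives the
variance bound. In Section~\ref{harmonic}, the variance bound and isotropy
show that harmonic functions nearly keep their mean value property under the
RWRE, provided they are harmonic well beyond the domain. In
Section~\ref{boundary} we apply this to $\pi_Lf$, in smaller and smaller balls
as the walk approaches $\partial V_L$, and obtain
Proposition~\ref{main-prop}. The theorem is deduced in
Section~\ref{proofs}. The appendix proves the one property of $\ph_m$ that we
need.

\section{Some preliminary estimates}\label{estimates}
\subsection{Classical facts}\label{classical}
\begin{itemize}
\item[(F1)] $r^2\leq\Erw_x[\tau_{V_r(x)}]\leq(r+1)^2$, because $|X_n-x|^2-n$
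  is a martingale under $\Prw_x$.
\item[(F2)] If $r\geq1$ and the test function $h$ is harmonic in $V_r(x)$,
  then $|\nabla_{i_1}\cdots\nabla_{i_k}h|\leq Cr^{-k}$ on $V_{r/2}(x)$ for
  $k=1,2,3$. In particular, $|h(y)-h(x)|\leq C|y-x|/r$ for all $y$. The case
  $k=1$ follows from~\cite[Theorem 6.3.8]{LL}, and the others by iteration,
  since differences of harmonic functions are harmonic.
\item[(F3)] The Green's function $g$ of simple random walk on $\Z$ is harmonic
  off the origin, and $c(1+|x|)^{2-d}\leq g(x)\leq C(1+|x|)^{2-d}$;
  see~\cite[Theorem 4.3.1]{LL}.
\item[(F4)] (Efron--Stein inequality, \cite[Theorem 3.1]{BLM}.) Let $F$ be a
  bounded measurable function of finitely many $\omega_y$, and let $\omega^y$
  arise from $\omega$ by replacing $\omega_y$ with an independent copy. Then
  $\Var F\leq\frac12\sum_y\pE[(F(\omega)-F(\omega^y))^2]$.
\end{itemize}
We also use the optional stopping identity
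\begin{equation}\label{eq:dynkin}
\pi_Uu(x)-u(x)=\Erw_x\Big[\sum_{n<\tau_U}\Delta u(X_n)\Big].
\end{equation}
If $f$ is a test function, then $u=\Pi_Uf$ is $\omega$-harmonic in $U$. Hence
$|\Delta u|\leq2d\e$ in $U$, and $\pi_Uu=\pi_Uf$. With (F1) we get
\begin{equation}\label{eq:small}
\|(\Pi_U-\pi_U)(x,\cdot)\|_1\leq2d\e(t+1)^2
\quad\text{whenever }U\subset V_t(x).
\end{equation}
The smallness of $\e$ will enter only through~\eqref{eq:small}.

\subsection{Covering rare events}
\begin{lemma}\label{cover}
Let $S\subset\Z$ be finite and $t,N>0$. For $z\in S$, let $A_z$ be an event
determined by the environment in $V_t(z)$, and suppose that
$\sum_{z\in S}\pP(A_z)\leq1/3$. Then with probability at least $1-\exp(-N)$,
the set $\{z\in S:A_z\text{ occurs}\}$ is covered by fewer than $N$ balls
$V_{2t}(z_i)$ with $z_i\in S$.
\end{lemma}
\begin{pf}
Take a maximal subset whose points have mutual distances greater than $2t$.
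The balls of radius $2t$ around its points cover the set. Events at such
points are independent, so the probability that there are
$k=\lceil N\rceil$ of them is at most $(\sum_z\pP(A_z))^k\leq\exp(-N)$.
\end{pf}

\subsection{Hitting probabilities}
For finite $U$ and $t\geq1$, we measure the failure of the mean value property
by
\[
\err(U,t)=\sup_h\max_{x\in U}|\Pi_Uh(x)-h(x)|,
\]
where $h$ runs over the test functions that are harmonic at every $y$ with
$\dist(y,U)\leq t$, and $\err(\emptyset,t)=0$. This quantity is nonincreasing
in $t$ and is determined by the environment in $U$. When it is small, two
familiar estimates for simple random walk carry over to the RWRE.

\begin{lemma}\label{hit}
Let $x\in U$ and $t\geq1$.
\begin{enumerate}
\item If $z\in\Z$ and $\dist(z,U)\geq2t$, then
  \[
  \Pi_U(x,V_{5t}(z))\leq C\left(\frac t{|x-z|}+\err(U,t)\right).
  \]
\item If $s,t\in[1,R]$, $U\subset V_L\cap V_R(x)$ and $|x|\geq L-s$, then
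  \[
  \Pi_U(x,V_R(x)^c)\leq C\left(\frac sR+\err(U,t)\right),\qquad
  \pi_U(x,V_R(x)^c)\leq C\frac sR.
  \]
\end{enumerate}
\end{lemma}
\begin{pf}
(i) Let $h=\min\{1,ct^{d-2}g(\cdot-z)\}$. By (F3), for small $c$ the
truncation has no effect at distance $t-1$ or more from $z$. So $h$ is
admissible in the definition of $\err(U,t)$, and
$\Pi_Uh(x)\leq h(x)+\err(U,t)$. The function $h$ is nonnegative, it is bounded
below by a positive constant on $V_{5t}(z)$, and $h(x)\leq Ct/|x-z|$.

(ii) Take a unit vector $v\in\mathbb{R}^d$ with $x\cdot v=|x|$, and put
\[
\zeta(y)=L+1-y\cdot v,\qquad
p(y)=R^{-2}\left(|y-x|^2+d\,\zeta(y)(4R-\zeta(y))\right).
\]
As $\Delta|\cdot-x|^2=1$ and $\Delta\zeta^2=1/d$, the polynomial $p$ is
harmonic on $\Z$. On $\partial U$ we have $0\leq\zeta\leq s+R+2\leq4R$. Thus
$p\geq0$ on $\partial U$ and $p\geq1$ on $\partial U\setminus V_R(x)$, while
$p(x)\leq8ds/R$. The second bound follows from $\pi_Up(x)=p(x)$. Since
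$|p|\leq C$ on $V_{3R}(x)$, the function $C^{-1}p\,1_{V_{3R}(x)}$ is
admissible for $\err(U,t)$. Hence $\Pi_Up(x)\leq p(x)+C\err(U,t)$, which gives
the first bound.
\end{pf}

\section{Good balls and a variance estimate}\label{variance}
In this section $\ell\geq1$ is an integer, and
\[
\alpha=\frac d2-\frac58,\qquad\beta=\frac78.
\]
What matters is that $0<\alpha<d-2$, $\beta<1$ and $2\alpha+2\beta=d+1/2>d$.

\subsection{Good and bad balls}
A ball $V=V_r(x)$ is \emph{good} if $\|(\Pi_V-\pi_V)(x',\cdot)\|_1\leq\delta_0$
for all $x'\in V_{r/5}(x)$, and \emph{bad} otherwise. The constant $\delta_0$
is fixed in the next lemma. For $y\in\Z$, let $\rho_y$ be the least integer
$\rho\geq1$ such that
\[
V_r(x)\text{ is good for all integers $r$ with $\rho\leq r\leq2\ell$ and all }
x\in V_{3r}(y).
\]
Then $\rho_y\leq2\ell+1$, and $\rho_y$ is determined by the environment in
$V_{8\ell}(y)$. Under $\cond(\delta_0,2\ell)$, a union bound gives
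$\pP(\rho_y>n)\leq C\sum_{r\geq n}r^d\exp(-(\log r)^2)$. Therefore, uniformly
in $\ell$,
\begin{equation}\label{eq:moments}
\pE\left[\rho_y^{2d}\right]\leq C.
\end{equation}

\begin{lemma}\label{regularity}
There is $\delta_0>0$ such that the following holds in every environment, for
all $x,y\in\Z$.
\begin{enumerate}
\item If $0\leq t\leq2\ell$ and the test function $u$ is $\omega$-harmonic in
  $V_t(y)$, then
  \[
  |u(x)-u(y)|\leq C\left(\frac{|x-y|+\rho_y}{1+t}\right)^\beta.
  \]
\item We have
  \[
  \Prw_{x,\omega}\left(T_y<\tau_{V_{4\ell}(y)}\right)
  \leq C\left(\frac{\rho_y}{1+|x-y|}\right)^\alpha.
  \]
\end{enumerate}
\end{lemma}
\begin{pf}
We may take $y=0$.

(i) Let $J(r)$ be the oscillation (maximum minus minimum) of $u$ on $V_{r+1}$.
Let $M\geq10$ and $r\geq\rho_0$ be integers with $Mr\leq t$, and put
$v=(u-u(0))1_{V_{Mr+1}}$. Then $|v|\leq J(Mr)$ and $v=\Pi_{Mr}v$. The ball
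$V_{Mr}$ is good, so $|v-\pi_{Mr}v|\leq\delta_0J(Mr)$ on
$V_{r+1}\subset V_{Mr/5}$. By (F2), the oscillation of $\pi_{Mr}v$ on
$V_{r+1}$ is at most $(C/M)J(Mr)$. Choosing first $M$ large and then
$\delta_0$ small, we obtain
\[
J(r)\leq(2\delta_0+C/M)J(Mr)\leq M^{-\beta}J(Mr).
\]
Now let $r=\rho_0+\lfloor|x|\rfloor$. If $r>t$, the claim is trivial.
Otherwise let $k$ be maximal with $M^kr\leq t$. Iteration gives
$|u(x)-u(0)|\leq J(r)\leq2M^{-\beta k}\leq2(Mr/t)^\beta$.

(ii) For $x\neq0$, let $F(x)=|x|^{-\alpha}$ and
$B_x=V_{\lfloor|x|/2\rfloor}(x)$. By Taylor's formula,
\[
\Delta F(x)=\frac{\alpha(\alpha+2-d)}{2d}|x|^{-\alpha-2}+O(|x|^{-\alpha-3})
\leq-c|x|^{-\alpha-2}
\]
for large $|x|$. By~\eqref{eq:dynkin} and (F1), there are constants $K\geq10$
and $c_1>0$ such that $\pi_{B_x}F(x)\leq(1-c_1)F(x)$ for $|x|\geq K$. For such
$x$, the set $B_x\cup\partial B_x$ avoids the origin, and
$F\leq3^\alpha F(x)$ on it. We require $\delta_0\leq3^{-\alpha}c_1$. If $x$
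lies in the annulus $A=\{x:K\rho_0\leq|x|\leq4\ell\}$, then $B_x$ is good, and
so
\[
\Pi_{B_x}F(x)\leq F(x).
\]
The claim is trivial for $x\notin A$. For $x\in A$, observe the walk at
successive exits: $Y_0=x$, and $Y_{n+1}$ is the point where it next leaves
$B_{Y_n}$. Stop as soon as $Y_n\notin A$. Up to that moment $F(Y_n)$ is a
positive supermartingale, and the walk has not visited $0$. On the event
$\{T_0<\tau_{V_{4\ell}}\}$, the final point must therefore satisfy
$|Y_n|<K\rho_0$. By optional stopping, this has probability at most
$(K\rho_0/|x|)^\alpha$.
\end{pf}

\subsection{The variance of coarse grained exit laws}
For $z\in\Z$, define the kernel
\[
Q_z=\frac1\ell\sum_{t=\ell+1}^{2\ell}\Pi_{V_t(z)}.
\]
Averaging over the radius spares us any regularity estimate at the boundary.

\begin{lemma}\label{varlemma}
Under $\cond(\delta_0,2\ell)$, every (deterministic) test function $f$
satisfies
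\[
\Var\left(Q_0f(0)\right)\leq C\ell^{-1/2}.
\]
\end{lemma}
\begin{pf}
Fix $y\in V_{2\ell}$, let $\omega^y$ be as in (F4), and put
$\rho=\rho_y(\omega)+\rho_y(\omega^y)$. For $\ell<t\leq2\ell$, let $u$ and
$u'$ be the function $\Pi_tf$ computed in $\omega$ and in $\omega^y$, and set
$w=u-u'$. If $t<|y|$, then $w=0$. Let $t\geq|y|$. As $w$ is $\omega$-harmonic
in $V_t\setminus\{y\}$ and vanishes outside $V_t$,
\begin{equation}\label{eq:onesite}
w(x)=w(y)\Prw_{x,\omega}(T_y<\tau_{V_t})\quad\text{for all }x\in\Z.
\end{equation}
Since $V_t\subset V_{4\ell}(y)$, Lemma~\ref{regularity} (ii) provides a point
$x$ with $|x-y|\leq C\rho$ for which this probability is at most $1/2$. The
functions $u$ and $u'$ are harmonic in $V_{t-|y|}(y)$ for their respective
environments, so Lemma~\ref{regularity} (i) gives
\[
|w(y)|\leq2|w(y)-w(x)|\leq2|u(y)-u(x)|+2|u'(y)-u'(x)|
\leq\frac{C\rho^\beta}{(1+t-|y|)^\beta}.
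\]
Next we use~\eqref{eq:onesite} at the origin, again with
Lemma~\ref{regularity} (ii), and get
\[
|w(0)|\leq C\rho^{\alpha+\beta}(1+|y|)^{-\alpha}(1+t-|y|)^{-\beta}.
\]
Average over $t$. As $\beta<1$, resampling $\omega_y$ changes $Q_0f(0)$ by at
most $C\rho^{\alpha+\beta}(1+|y|)^{-\alpha}\ell^{-\beta}$. By (F4)
and~\eqref{eq:moments},
\[
\Var\left(Q_0f(0)\right)
\leq C\ell^{-2\beta}\sum_{y\in V_{2\ell}}(1+|y|)^{-2\alpha}
\leq C\ell^{d-2\alpha-2\beta}=C\ell^{-1/2}.
\]
\end{pf}

\section{Exits tested against harmonic functions}\label{harmonic}
With $N=R^\gamma$, we call the ball $V_R(x)$ \emph{tame} if
\[
\err(U,R/N^4)\leq N^{-2}\quad\text{for all }U\subset V_R(x).
\]
This event is determined by the environment in $V_R(x)$.

\begin{lemma}\label{tame}
Assume $\Aone$. If $R$ is large and $\cond(\delta_0,R/4)$ holds, then $V_R$ is
tame with probability at least $1-\exp(-N)$.
\end{lemma}
\begin{pf}
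Note that $R=N^{400d}$. We use four lengths and a tolerance,
\[
\lambda=\lfloor R/N^{136}\rfloor,\quad\ell=\lfloor R/N^{40}\rfloor,\quad
r'=R/N^{12},\quad r''=R/N^8,\quad\theta=N^{-84}.
\]
They satisfy $(\lambda/\ell)^\beta\leq C\theta$, $(\ell/r')^3\leq\theta$ and
$2\ell\leq R/4$.

\medskip\noindent\emph{Step 1: Irregular points are few.}
By $\Aone$, the measure $\pE[Q_0(0,\cdot)]$ is invariant under permutations
and sign changes of the coordinates. It is carried by
$V_{3\ell}\setminus V_\ell$. Hence it has mean zero and covariance matrix
$\sigma^2I$, where $\ell^2\leq d\sigma^2\leq9\ell^2$. Call $z\in\lambda\Z$
\emph{regular} if $\rho_z\leq\lambda$ and if, in the given environment, a
vector $\xi$ with law $Q_z(z,z+\cdot)$ satisfies
\begin{equation}\label{eq:regular}
|\Erw[\xi_i]|\leq\theta\ell,\qquad
|\Erw[\xi_i\xi_j]-\sigma^2\delta_{ij}|\leq\theta\ell^2
\qquad(1\leq i,j\leq d).
\end{equation}
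Apply Lemma~\ref{varlemma} to the functions $v\mapsto v_i/(3\ell)$ and
$v\mapsto v_iv_j/(3\ell)^2$, set to zero outside $V_{3\ell}$. By Chebyshev's
inequality and~\eqref{eq:moments}, a given $z$ is irregular with probability
at most
\[
C\theta^{-2}\ell^{-1/2}+C/\lambda\leq CN^{188-200d}.
\]
There are at most $CN^{136d}$ points in $\lambda\Z\cap V_{2R}$, so these
probabilities add up to at most $CN^{188-64d}\leq CN^{-4}\leq1/3$. Regularity
of $z$ is determined by the environment in $V_{8\ell}(z)$. By
Lemma~\ref{cover}, with probability at least $1-\exp(-N)$ the irregular points
in $V_{2R}$ are covered by fewer than $N$ balls $V_{16\ell}(z_k)$. We fix such
an environment and show that $V_R$ is tame.

\medskip\noindent\emph{Step 2: Sets away from the irregular points.}
We claim that
\begin{equation}\label{eq:clean}
\err(W,r')\leq CN^{-4}\quad\text{for all }
W\subset V_R\setminus\bigcup_kV_{17\ell}(z_k).
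\end{equation}
Let $[x]$ denote a point of $\lambda\Z$ nearest to $x$, and put
$Q(x,\cdot)=Q_{[x]}(x,\cdot)$. If $x\in W$, then $z=[x]$ is regular.
Lemma~\ref{regularity} (i), applied to $\Pi_{V_t(z)}f$ for all test functions
$f$, gives
\[
\|Q_z(x,\cdot)-Q_z(z,\cdot)\|_1\leq C(\lambda/\ell)^\beta\leq C\theta.
\]
Also $|x-z|\leq C\lambda\leq C\theta\ell$. Hence a vector $\xi$ with law
$Q(x,x+\cdot)$ satisfies $|\xi|\leq3\ell$, and it
satisfies~\eqref{eq:regular} with $C\theta$ in place of $\theta$. In
particular,
\begin{equation}\label{eq:speed}
\Erw\left[|x+\xi|^2\right]-|x|^2\geq d\sigma^2-C\theta\ell R\geq\ell^2/2
\qquad(x\in W).
\end{equation}
Let $h$ be a test function that is harmonic within distance $r'$ of $W$. For
$x\in W$ and $v\in V_{3\ell}$, we have the discrete Taylor formula
\[
h(x+v)=h(x)+\sum_iv_i\nabla_ih(x)
+\frac12\sum_{i,j}(v_iv_j-\delta_{ij}v_i)\nabla_i\nabla_jh(x)
+O\left((\ell/r')^3\right).
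\]
Indeed, the remainder and its first and second differences vanish at $v=0$,
and its third differences are $O((r')^{-3})$ by (F2). Moreover,
$\sum_i\nabla_i\nabla_ih(x-e_i)=2d\Delta h(x)=0$, so that
$\sum_i\nabla_i\nabla_ih(x)=O((r')^{-3})$. We insert $v=\xi$ and take
expectations. The moment bounds on $\xi$ and (F2) yield
\begin{equation}\label{eq:onestep}
|Qh(x)-h(x)|\leq C\theta\qquad(x\in W).
\end{equation}

Start the RWRE at $x\in W$. Let $t_0,t_1,\ldots$ be uniform on
$\{\ell+1,\ldots,2\ell\}$, independent of each other and of the walk. Put
$\vartheta_0=0$ and $Y_n=X_{\vartheta_n}$, where $\vartheta_{n+1}$ is the
first time after $\vartheta_n$ at which the walk is outside
$V_{t_n}([Y_n])$. In the filtration that records the walk up to time
$\vartheta_n$ together with $t_0,\ldots,t_{n-1}$, the sequence $(Y_n)$ is a
Markov chain with kernel $Q$, and $\nu=\min\{n:\vartheta_n\geq\tau_W\}$ is a
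stopping time. For $n<\nu$ we have $Y_n\in W$, and $|Y_n|\leq2R$ for
$n\leq\nu$. By optional stopping, \eqref{eq:speed} and
then~\eqref{eq:onestep} give
\[
\Erw_{x,\omega}[\nu]\leq8R^2/\ell^2\leq CN^{80},\qquad
|\Erw_{x,\omega}[h(Y_\nu)]-h(x)|\leq C\theta N^{80}=CN^{-4}.
\]
Both $Y_\nu$ and $X_{\tau_W}$ are within distance $3\ell$ of
$Y_{\nu-1}\in W$. So (F2) gives
$|h(Y_\nu)-h(X_{\tau_W})|\leq C\ell/r'\leq CN^{-4}$, and~\eqref{eq:clean}
follows.

\medskip\noindent\emph{Step 3: Arbitrary sets.}
Let $U\subset V_R$, and let $h$ be a test function that is harmonic within
distance $R/N^4$ of $U$. Put
\[
W=U\setminus\bigcup_kV_{2r'}(z_k),\qquad B=U\cap\bigcup_kV_{r''}(z_k).
\]
If $x\in U\setminus B$, then $x\in W$, and Lemma~\ref{hit} (i)
and~\eqref{eq:clean} give
\[
\Prw_{x,\omega}(\tau_W<\tau_U)\leq\sum_k\Pi_W(x,V_{2r'}(z_k))
\leq CN\left(r'/r''+N^{-4}\right)\leq CN^{-3}.
\]
Applying~\eqref{eq:clean} also to $h$, we conclude that
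\begin{equation}\label{eq:outside}
|\Pi_Uh-h|\leq CN^{-3}\quad\text{on }\Z\setminus B,
\end{equation}
since the left side vanishes outside $U$. Finally let $x\in B$. By the strong
Markov property,
\[
\Pi_Uh(x)-h(x)=\Pi_B(\Pi_Uh-h)(x)+\left(\Pi_Bh(x)-h(x)\right).
\]
The first term is bounded by~\eqref{eq:outside}. As $B$ is covered by fewer
than $N$ balls of radius $r''$, any nearest neighbor path from $x$ leaves $B$
within distance $CNr''$ of $x$. By (F2), the second term is at most
$CNr''/(R/N^4)=CN^{-3}$ in absolute value. Thus
$\err(U,R/N^4)\leq CN^{-3}\leq N^{-2}$.
\end{pf}

\section{Non-smoothed exits}\label{boundary}
This section proves Proposition~\ref{main-prop}, with $\delta_0$ from
Lemma~\ref{regularity}. We work under its assumptions and take $r_0$ large.

\subsection{Scales and safe points}
Define
\[
R_0=2L,\qquad N_k=R_k^\gamma,\qquad s_k=R_k/N_k,\qquad R_{k+1}=R_k/N_k^3,
\]
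and let $n$ be the last index with $R_n\geq r$. Since
$R_{k+1}\geq R_k^{1/2}$, we have $n\geq1$ and $R_n\leq r^2$. For $k<n$ we have
$N_k\geq2N_{k+1}$, and hence
\begin{equation}\label{eq:sum}
\sum_{k=0}^nN_k^{-1}\leq2r^{-\gamma}.
\end{equation}
We follow the walk through the sets
\[
S_0=V_{L/5},\qquad S_k=\partial V_{L-s_k}\quad(1\leq k\leq n).
\]
A point $x\in S_k$ satisfies $|x|\leq L-s_k+1$, and also $|x|>L-s_k$ if
$k\geq1$.

We say that $x\in S_n$ is \emph{$n$-safe} if $V_{R_n}(x)$ is tame. For $k<n$,
we say that $x\in S_k$ is \emph{$k$-safe} if
\begin{itemize}
\item $V_{R_k}(x)$ is tame, and
\item the points of $S_{k+1}\cap V_{R_k}(x)$ that are not $(k+1)$-safe can be
  covered by fewer than $N_k$ balls of radius $4R_{k+1}$ with centers in
  $S_{k+1}$.
\end{itemize}

\begin{lemma}\label{safe}
For $0\leq k\leq n$ and $x\in S_k$, the event that $x$ is not $k$-safe is
determined by the environment in $V_{2R_k}(x)$ and has probability at most
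$2\exp(-N_k)$.
\end{lemma}
\begin{pf}
Since $r_0\leq R_k\leq2L$, Lemma~\ref{tame} shows that $V_{R_k}(x)$ fails to
be tame with probability at most $\exp(-N_k)$. This settles $k=n$, and we
descend in $k$. The first assertion follows from $R_k+2R_{k+1}\leq2R_k$. The
failure probabilities of the points of $S_{k+1}\cap V_{R_k}(x)$ add up to at
most $CR_k^d\exp(-R_k^{\gamma/2})\leq1/3$. By Lemma~\ref{cover}, the covering
condition fails with probability at most $\exp(-N_k)$.
\end{pf}

\subsection{The approach to the boundary}
\begin{pf}[Proof of Proposition~\ref{main-prop}]
By Lemma~\ref{safe}, all points of $S_0$ are $0$-safe, except with probability
$CL^d\exp(-(2L)^\gamma)\leq\exp(-L^\gamma)$. Fix such an environment and a
test function $f$. Put $h=\pi_Lf$ and $w=\Pi_Lf-h$, so that $|w|\leq2$. Let
$a_k$ be the maximum of $|w|$ over the $k$-safe points of $S_k$, with $a_k=0$
if there are none. The left side of~\eqref{eq:main} equals $a_0$.

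We first show that
\begin{equation}\label{eq:descent}
a_k\leq a_{k+1}+C/N_k\qquad(0\leq k<n).
\end{equation}
Let $x\in S_k$ be $k$-safe and $U=V_{R_k}(x)\cap V_{L-s_{k+1}}$. Then
$x\in U\subset V_L$, and by the strong Markov property
\[
w(x)=\Pi_Uw(x)+\left(\Pi_Uh(x)-h(x)\right).
\]
The function $h$ is harmonic within distance $s_{k+1}\geq R_k/N_k^4$ of $U$.
By tameness, the bracket is at most $N_k^{-2}$ in absolute value. So it
suffices to show that the walk leaves $U$ at a $(k+1)$-safe point of
$S_{k+1}$, except with probability $C/N_k$. This can fail in two ways.
\begin{itemize}
\item The exit point is outside $V_{R_k}(x)$. For $k=0$ this is impossible.
  For $k\geq1$ it has probability at most $C(s_k/R_k+N_k^{-2})\leq C/N_k$, by
  Lemma~\ref{hit} (ii).
\item The exit point is in $V_{R_k}(x)$, and hence in $S_{k+1}$, but it is not
  $(k+1)$-safe. Then it lies in one of fewer than $N_k$ balls $V_t(z)$, where
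  $t=4R_{k+1}$ and $z\in S_{k+1}$. For each of them, let $z'$ be a lattice
  point nearest to $z+3tz/|z|$. Then $V_t(z)\subset V_{5t}(z')$ and
  $|z'|\geq L-s_{k+1}+2t$. The latter gives $\dist(z',U)\geq2t$ and
  $|x-z'|\geq s_k$. By Lemma~\ref{hit} (i), the total probability is at most
  $CN_k(t/s_k+N_k^{-2})\leq C/N_k$.
\end{itemize}
This proves~\eqref{eq:descent}.

Now let $x\in S_n$ be $n$-safe and $U=V_{R_n}(x)\cap V_L$. A walk that leaves
$U$ at a point of $V_{R_n}(x)$ leaves $V_L$ at the same moment. By
Lemma~\ref{hit} (ii), both the RWRE and simple random walk do so, except with
probability $C/N_n$. Therefore
\[
|w(x)|\leq C/N_n+|(\Pi_U-\pi_U)f(x)|.
\]
Since $x\in U\subset V_{r^2}(x)$, this bounds $a_n$ by $C/N_n$ plus the
supremum in~\eqref{eq:main}. We add up~\eqref{eq:descent} and
use~\eqref{eq:sum} to conclude.
\end{pf}

\section{Proofs of the main results on exit laws}\label{proofs}
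\begin{pf}[Proof of Theorem~\ref{thm}]
(i) Given $\delta\leq\delta_0$, choose $r\geq r_0$ with
$C_1r^{-\gamma}\leq\delta/2$. Next choose $L_0\geq r^2$ such that
$L^\gamma\geq(\log L)^2$ for $L\geq L_0$, and then $\e_0(\delta)$ such that
$2d\e_0(\delta)(2L_0+1)^2\leq\delta/2$. Let $\e\leq\e_0(\delta)$.
By~\eqref{eq:small}, almost surely $D_L^\ast\leq\delta$ for all $L\leq L_0$,
and the supremum in~\eqref{eq:main} is at most $\delta/2$. In particular,
$\cond(\delta,L_0)$ holds.

Suppose that $\cond(\delta,L_1)$ holds for some $L_1\geq L_0$, and let
$L_1\leq L\leq2L_1$. As $\delta\leq\delta_0$, we have $\cond(\delta_0,L/2)$,
and Proposition~\ref{main-prop} gives
\[
\pP(D_L^\ast>\delta)\leq\exp(-L^\gamma)\leq\exp\left(-(\log L)^2\right).
\]
Thus $\cond(\delta,2L_1)$ holds. Both bounds follow for all $L$ by induction.

(ii) By part (i), $\cond(\delta_0,L)$ holds for every $L$. Given $\eta$,
choose $r\geq r_0$ with $C_1r^{-\gamma}\leq\eta/2$, and $L_\eta\geq r^2$ such
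that $L^\gamma\geq(\log L)^2$ for $L\geq L_\eta$. Set
\[
\kappa_m=\max_{|e|=1}\|\ph_m(0,\cdot)-\ph_m(e,\cdot)\|_1.
\]
If $f$ is a test function, then so is $\ph_mf$. By translation invariance, its
values at neighboring sites differ by at most $\kappa_m$. For $\ph_mf$ in
place of $f$, the supremum in~\eqref{eq:main} is therefore at most
$2d(r^2+1)\kappa_m$. By Lemma~\ref{smoothing} in the appendix, this is at most
$\eta/2$ for all $m$ beyond some $m_\eta$. Proposition~\ref{main-prop} now
gives $\pP(D_{L,m}^\ast>\eta)\leq\exp(-L^\gamma)$ for $L\geq L_\eta$ and
$m\geq m_\eta$.
\end{pf}

\begin{pf}[Proof of Corollary~\ref{transience}]
The radius $\rho_0$ of Section~\ref{variance} is nondecreasing in $\ell$. By
Theorem~\ref{thm} (i), \eqref{eq:moments} holds for all $\ell$, so $\rho_0$
almost surely stays bounded as $\ell\to\infty$. Lemma~\ref{regularity} (ii)
then shows that $\Prw_{x,\omega}(T_0<\infty)\to0$ as $|x|\to\infty$. An
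irreducible chain with this property is transient.
\end{pf}

\section{Appendix}
\subsection{A difference estimate for the smoothing kernel}
The following statement concerns simple random walk only.

\begin{lemma}\label{smoothing}
We have $\kappa_m\to0$ as $m\to\infty$.
\end{lemma}
\begin{pf}
Fix a unit vector $e\in\Z$ and a test function $f$. All bounds below are
uniform in $f$. Put $F_s(y)=\pi_{V_s}f(y)-\pi_{V_s(e)}f(y)$. By (F2), applied
to $\pi_{V_s(e)}f$,
\begin{equation}\label{eq:app1}
\ph_mf(0)-\ph_mf(e)=\frac1m\int_m^{2m}\varphi(s/m)F_s(0)\dt s+O(1/m).
\end{equation}
We claim that for each $w\geq2$ there is $t_0(w)$ such that
\begin{equation}\label{eq:app2}
\left|\int_t^{t+w}F_s(0)\dt s\right|\leq C\quad\text{for }t\geq t_0(w),
\end{equation}
where $C$ does not depend on $w$. Granting this, cover $[m,2m]$ by consecutive
intervals of length $w$, and on each of them replace $\varphi(s/m)$ by its
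value at the left endpoint. For $m\geq\max\{w,t_0(w)\}$, this
bounds~\eqref{eq:app1} in absolute value by $C(\varphi)(1/w+w/m)$. The lemma
follows on letting first $m$ and then $w$ tend to infinity.

For $s\geq t$, both $V_s$ and $V_s(e)$ contain $V_{t-1}$. By the strong Markov
property, it is enough to prove~\eqref{eq:app2} with $0$ replaced by any
$y\in\partial V_{t-1}$. Note that $t-1<|y|\leq t$. Put $B=V_{w^2}(y)$ and
$q=|y-e|-|y|\in[-1,1]$. The gradient of $x\mapsto|x-e|-|x|$ is $O(1/|x|)$.
Hence, if $t_0(w)$ is large enough,
\[
\big|\,|x-e|-q-|x|\,\big|\leq Cw^2/t\quad\text{for all }x\in B.
\]
A point $x$ can belong to exactly one of $V_s$ and $V_{s+q}(e)$ only if $s$
lies between $|x|$ and $|x-e|-q$. Consequently,
\[
V_s\cap B=V_{s+q}(e)\cap B
\]
for all $s\in[t,t+w]$ outside a set of Lebesgue measure at most
$Cw^{2d+2}/t$, which we may assume to be at most $1$. For such $s$, denote the
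common intersection by $U$. By Lemma~\ref{hit} (ii), simple random walk from
$y$ leaves $U$ at a point of $B$, except with probability $C(w+1)/w^2$. When
it does, it leaves $V_s$ and $V_{s+q}(e)$ at that same point. It follows that
\[
\int_t^{t+w}\left|\pi_{V_s}f(y)-\pi_{V_{s+q}(e)}f(y)\right|\dt s\leq C.
\]
Finally, the integrals of $\pi_{V_{s+q}(e)}f(y)$ and $\pi_{V_s(e)}f(y)$ over
$s\in[t,t+w]$ differ by at most $2|q|\leq2$. This proves~\eqref{eq:app2}.
\end{pf}

\end{document}
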